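\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand\E{\mathscr{E}}
\newcommand\F{\mathscr{F}}
\newcommand\G{\mathscr{G}}
\newcommand\HH{\mathscr{H}}
\newcommand\I{\mathscr{I}}
\newcommand\CC{\mathbf{C}}
\renewcommand\O{\mathscr{O}}
\renewcommand\P{\mathbf{P}}
\newcommand\lto{\longrightarrow}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{Castelnuovo theory below the bound of Eisenbud and Harris}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A set of points which imposes few conditions on quadrics is expected to lie on
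a curve of low degree, as soon as the number of points passes a certain bound.
We describe what happens below this bound, in projective spaces of large
dimension. If the points fail by at least two to impose independent conditions
on quadrics, then almost all of them lie on a scroll of nearly minimal degree.
We find the optimal bound for the dimension of this scroll, and we classify the
sets which have exactly one point too few.

\bigskip
Let $\Gamma\subset\P^r$ be a set of $n\ge 2r+1$ points in uniform position, for
instance a general hyperplane section of a nondegenerate integral curve in
$\P^{r+1}$. Write
\begin{equation*}
h_\Gamma(2)=2r+1+\alpha,\qquad w=h^1\I_\Gamma(2)=n-h_\Gamma(2).
\end{equation*}
Castelnuovo proved that $\alpha\ge0$, and that $\Gamma$ lies on a rational normal
curve if $\alpha=0$ and $w\ge2$. Fano \cite{Fano} and Eisenbud and Harris
\cite{Harris} treated the case $\alpha=1$, $w\ge3$. Their work on curves of high
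genus led to the following conjecture (see \cite{Reid}, \cite{EGH}).

\begin{conjecture}\label{conj}
Let $\Gamma$ be a general hyperplane section of a nondegenerate integral curve.
If $\alpha\le r-3$ and $w\ge\alpha+2$ \textup{(}that is\textup{,} $n\ge2r+3+2\alpha$\textup{),} then $\Gamma$
lies on a curve of degree at most $r+\alpha$.
\end{conjecture}

Under these hypotheses $\Gamma$ is known to lie on a rational normal scroll of
dimension $\alpha+1$ \cite{Harris}. Petrakiev \cite{Petra} proved the conjecture
for $\alpha=2$, $r\ge5$ and for $\alpha=3$, $r\ge7$. Li and Yuan \cite{LY} have
analyzed the case $\alpha=1$ without uniform position. Rathmann \cite{Rath}
proved an infinitesimal version: if $w\ge\alpha+2$ and $\Gamma$ lies on a smooth
linearly normal curve of genus $\alpha$ and degree $r+\alpha$, then the curve
follows all deformations of $\Gamma$ which preserve $h_\Gamma(2)$.

Rathmann also showed that $w\ge4$ is enough when the points are general on the
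curve. So some structure survives far below the bound $w\ge\alpha+2$. On the
other hand, the conclusion of (\ref{conj}) already fails for $w=\alpha+1$, as one
sees from a quadric section of a linearly normal curve of genus $\alpha+1$.
This raises the

\begin{question}
What takes the place of the curve when $2\le w\le\alpha+1$\textup{?}
\end{question}

To state our answer, let $\delta=n-2r-2=\alpha+w-1$. The linear relations among
the $n$ conditions imposed by $\Gamma$ on quadrics form a space
$W\subset\CC^\Gamma$ of dimension $w$. It maps $\Gamma$ to a set
$\Gamma^*\subset\P^{w-1}$, the Gale transform \cite{EP} of the second Veronese
image of $\Gamma$. We call $\Gamma$ a \emph{Galois orbit} if some group of
automorphisms of the field $\CC$, acting on coordinates, permutes its points
transitively. A very general hyperplane section of an integral curve is a
Galois orbit.

\begin{theorem}\label{main}
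Let $\Gamma\subset\P^r$ be in uniform position\textup{,} with $w\ge2$ and
$r\ge100\delta^3$.
\begin{itemize}
\item[\textup{(i)}] All but at most $5\delta^2$ points of $\Gamma^*$ lie on an
integral curve $C\subset\P^{w-1}$ of degree at most $\delta$.
\item[\textup{(ii)}] All but at most $13\delta^3$ points of $\Gamma$ lie on a
scroll $Y\subset\P^r$ over the normalization of $C$. If $Y$ has dimension $\rho$
and degree $r+1-\rho+\Delta$\textup{,} then $0\le\Delta\le7\delta^3$ and
\begin{equation}\label{ineq}
(\rho-1)(w-1)+\min(\Delta,w-1)\le\alpha.
\end{equation}
\item[\textup{(iii)}] If $\Gamma$ is a Galois orbit\textup{,} then $\Gamma^*\subset C$ and
$\Gamma\subset Y$.
\end{itemize}
\end{theorem}

In particular
\begin{equation*}
\dim Y\le 1+\frac{\alpha}{w-1}.
\end{equation*}
For $w=2$ this is the classical dimension $\alpha+1$. For $w\ge\alpha+2$,
inequality (\ref{ineq}) says that $Y$ is a curve of degree at most $r+\alpha$, as
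in (\ref{conj}). Our concern is the range between these two ends. For example,
if $w>1+\alpha/2$, then $Y$ is a curve, or a ruled surface of degree at most
$r+\alpha-w$.

The bound on the dimension cannot be lowered:

\begin{theorem}\label{sharp}
Fix $\rho\ge2$\textup{,} $w\ge2$ and $G\ge0$\textup{,} and let $\alpha=(\rho-1)(w-1)$. If $r+1$ is a
sufficiently large multiple of $\rho$\textup{,} there is a Galois orbit
$\Gamma\subset\P^r$ in uniform position with these invariants $\alpha$ and $w$\textup{,}
which lies on a rational normal scroll of dimension $\rho$ and has the following
property. No scroll of dimension less than $\rho$ and degree at most $r+G$\textup{,} over
a curve of genus at most $G$\textup{,} contains all but $G$ points of $\Gamma$.
\end{theorem}

The sets with $n=2r+2+2\alpha$ are the extremal ones in the first range of the
higher Castelnuovo theory of Eisenbud, Green and Harris \cite{EGH}. We can list
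the possibilities for them.

\begin{theorem}\label{extremal}
Let $\alpha\ge1$ and $r\ge800\alpha^3$. Let $\Gamma\subset\P^r$ be a Galois orbit of
$2r+2+2\alpha$ points in uniform position with $h_\Gamma(2)=2r+1+\alpha$. Then one
of the following holds\textup{:}
\begin{itemize}
\item[\textup{(i)}] $\Gamma$ lies on an integral curve of degree at most $r+\alpha$\textup{;}
\item[\textup{(ii)}] $\Gamma$ is the intersection of an integral curve of degree
$r+\alpha+1$ with a quadric\textup{;}
\item[\textup{(iii)}] $\Gamma$ lies on a surface of minimal degree $r-1$.
\end{itemize}
\end{theorem}

By (\ref{sharp}) with $\rho=2$, case (iii) is needed for every $\alpha\ge1$.

We do not settle (\ref{conj}): all our results require $r$ to be large compared
with $\delta$, and we do not expect the cubic hypothesis to be optimal.

\bigskip
The proofs use $W$ in place of the equations of $\Gamma$. Let
$V\subset\CC^\Gamma$ be the space of linear forms. The product $WV$ is orthogonal
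to $V$, so its dimension exceeds that of $V$ by at most $\delta$. Thus $V$ is
almost invariant under multiplication by ratios of elements of $W$. After a
small enlargement of $V$ the same holds for high powers of $W$, and this bounds
the Hilbert function of $\Gamma^*$ by a linear function. That gives the curve
$C$. The linear relations between $W$ and the enlarged space then present a
sheaf on $C$, whose projectivization contains the scroll.

The enlargement is found by minimizing a submodular function. This is
Hamidoune's isoperimetric method from additive combinatorics, which was adapted
to products of vector spaces in \cite{BSZ}. The inductive step in (\ref{prop21})
is a form of Cartan's inequality for prolongations, and is dual to Petridis'
proof of Pl\"unnecke's inequality \cite{Petridis}.

The last section contains the examples for (\ref{sharp}), and a remark showing
that the conjecture on the square of the ideal sheaf in \cite{Rath} is false as
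stated.

\section*{Notations and conventions}

The ground field is $\CC$, and $c=r+1$. A set spanning $\P^r$ is in uniform
position if the Hilbert function of a subset depends only on its cardinality.

We scale the coordinates of each point of $\Gamma$ so that the first nonzero one
is $1$. The linear forms then give a subspace $V$ of dimension $c$ of the algebra
$\CC^\Gamma$ of functions on $\Gamma$. For subspaces $A$ and $A'$, the span of all
products is written $AA'$. Orthogonal complements refer to the pairing
$\sum_pf(p)g(p)$, so that $W=(V^2)^\perp$.

A \emph{scroll} over a smooth connected projective curve $B$ is the birational
image of a projective bundle $\P(\E)$ of one-dimensional quotients, under the map
defined by a subspace $V\subset H^0\E$ which generates $\E$. It has dimension
$\rk\E$ and degree $\deg\E$. Scrolls of dimension one are the nondegenerate
integral curves.

By \cite{GLP}, the ideal sheaf of an integral curve $C$ of degree $d$ in any
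projective space is $d$-regular. Hence $H^1\O_C(d-1)=0$, and
\begin{equation}\label{glp}
h_C(i)=h^0\O_C(i)=di+1-p_a(C)\quad(i\ge d),\qquad 0\le p_a(C)\le d^2.
\end{equation}

\section{Almost invariant spaces of functions}

In this section $\Gamma\subset\P^r$ is a set of $n\ge3c/2$ points in linearly
general position. We fix a subspace $X\subset\CC^\Gamma$ which contains $1$ and
separates the points of $\Gamma$, and an integer $\delta\ge1$ such that
\begin{equation*}
\dim XV\le c+\delta,\qquad c\ge100\delta^3.
\end{equation*}
The space $X$ defines an injection $\xi\colon\Gamma\lto\P(X)$. Note that a nonzero
element of $V$ is nonzero at more than $c/2$ points.

For a subspace $N\subset\CC^\Gamma$ put $\partial N=\dim XN-\dim N$. Since
$X(N+N')=XN+XN'$ and $X(N\cap N')\subset XN\cap XN'$, we have
\begin{equation*}
\partial(N+N')+\partial(N\cap N')\le\partial N+\partial N'.
\end{equation*}
So the subspaces $N\supset V$ which minimize $(\delta+1)\partial N+\dim N$ are
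closed under intersection. From now on $N$ denotes the smallest of them. We set
\begin{equation*}
\epsilon=\dim N/V,\qquad N_i=X^iN,\qquad N_{-i}=\{f\in\CC^\Gamma: X^if\subset N\}
\qquad(i\ge0).
\end{equation*}

\begin{proposition}\label{prop21}
We have $\epsilon\le2\delta^2$\textup{,} and $\dim N_i/N_{i-1}\le\delta$ for all $i\le1$.
\end{proposition}

\begin{proof}
Comparing $N$ with $V$ gives $(\delta+1)\partial N+\epsilon\le(\delta+1)\delta$. Hence
$\partial N\le\delta$ and $\epsilon\le2\delta^2$.

The spaces $H_i=N_i/N_{i-1}$ form a graded module over $\Sym X$. Call $H_i$
\emph{expanding} if $\dim XA\ge\dim A$ for every subspace $A\subset H_i$. This
implies $\dim H_i\le\dim H_{i+1}$. As $\dim H_1\le\delta$, it is enough to show that
$H_i$ is expanding for all $i\le1$.

Let $N\subset N'\subset N_1$. Since $\dim N'/N\le\delta$, the minimality of $N$
forces $\partial N'\ge\partial N$. This says that $H_1$ is expanding.

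Now let $i\le0$ and suppose that $H_{i+1}$ is expanding. Take $A\subset H_i$, put
$A'=XA$, and choose a basis $x_1,\dots,x_m$ of $X$. Let $A_j\subset A$ and
$A'_j\subset A'$ be the subspaces annihilated by $x_1,\dots,x_j$. By the definition
of $N_{i-1}$ we have $A_m=0$. Commutativity gives $XA_{j-1}\subset A'_{j-1}$, and
therefore $X(x_jA_{j-1})\subset x_jA'_{j-1}$. Since $H_{i+1}$ is expanding,
\begin{equation*}
\dim A_{j-1}/A_j=\dim x_jA_{j-1}\le\dim x_jA'_{j-1}=\dim A'_{j-1}/A'_j.
\end{equation*}
Summing over $j$ yields $\dim A\le\dim A'$.
\end{proof}

We need two facts about the first difference $h'_Z(i)=h_Z(i)-h_Z(i-1)$ of the
Hilbert function of a finite set $Z$ in projective space. By Macaulay's theorem,
$h'_Z(i)\le i$ implies $h'_Z(i+1)\le h'_Z(i)$. By \cite[Theorem 3.6]{BGM}, if
$h'_Z(i)=h'_Z(i+1)=s\le i$, then all but at most $h_Z(i)$ points of $Z$ lie on a
reduced curve of degree $s$ (empty if $s=0$).

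\begin{proposition}\label{prop22}
There is a unique integral curve $C\subset\P(X)$ of degree $d\le\delta$ which
contains all but at most $5\delta^2$ points of $\xi(\Gamma)$.
\end{proposition}

\begin{proof}
We begin with a dichotomy: \emph{if $f\in X^i$ with $i\le3\delta$, then either the
support $S$ or the zero set $T$ of $f$ has at most $5\delta^2$ points.}

Indeed, $N_{-i}$ has codimension at most $i\delta$ in $N$, and $fN_{-i}$ consists of
elements of $N$ which vanish on $T$. Linear general position gives
\begin{equation*}
\min(|S|,c)-i\delta\le\dim fN_{-i}\le\max(c-|T|,0)+\epsilon.
\end{equation*}
Here $\epsilon+i\delta\le5\delta^2$. If $|T|\ge c$, we obtain $|S|\le5\delta^2$. If
$|T|<c\le|S|$, we obtain $|T|\le5\delta^2$. If both sets had fewer than $c$ points,
we would obtain $n\le c+5\delta^2$, which is false.

Next we show that $\dim N_{-i}\le\epsilon$ for large $i$. The intersection of all
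$N_{-i}$ is stable under $X$. As $X$ separates points, it is spanned by indicator
functions of points. If it contained $\epsilon+1$ of these, their span would
contain a nonzero element of $V$, whose support would be too small.

Let $J$ be the largest integer with $\dim N_{-J}>\epsilon$. By (\ref{prop21}) we
have $J\ge13\delta^2$ and $\dim N_{-J}\le\epsilon+\delta$. Choose $v\ne0$ in
$V\cap N_{-J}$, and let $Z$ be the image under $\xi$ of its support. Then
$|Z|>c/2$, and
\begin{equation}\label{hilb}
h_Z(i)=\dim X^iv\le\dim N_{-J+i}\le2\delta^2+(i+1)\delta\qquad(0\le i\le J).
\end{equation}

In particular $h_Z(6\delta)\le9\delta^2$, so $h'_Z(i)\le3\delta$ for some $i$ with
$3\delta\le i\le6\delta$. From there on $h'_Z$ does not increase. Hence
$h'_Z(i)=h'_Z(i+1)\le3\delta$ for some $i$ with $3\delta\le i\le9\delta$. It follows that
all but $12\delta^2$ points of $Z$ lie on a curve of degree at most $3\delta$. One of
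its components $C$, of degree $d\le3\delta$, contains at least
$(c/2-12\delta^2)/3\delta>5\delta^2$ points of $Z$.

The forms of degree $d$ cut out $C$ as a set, so one of them vanishes at exactly
those points of $\xi(\Gamma)$ which lie on $C$. By the dichotomy, at most
$5\delta^2$ points of $\xi(\Gamma)$ lie off $C$.

To bound $d$, take $i=13\delta^2$. The set $Z\cap C$ has more than
$c/2-5\delta^2>di$ points, so $h_Z(i)\ge h_C(i)\ge di-9\delta^2$ by B\'ezout's theorem
and (\ref{glp}). With (\ref{hilb}) this gives $13(d-\delta)\delta^2\le12\delta^2$, hence
$d\le\delta$. Uniqueness holds because two distinct integral curves of degree at most
$\delta$ have at most $\delta^2$ points in common.
\end{proof}

Let $\nu\colon B\lto C$ be the normalization, and $\O_B(1)=\nu^*\O_C(1)$. We
identify smooth points of $C$ with points of $B$.

\begin{proposition}\label{prop23}
There are a vector bundle $\E$ on $B$\textup{,} an embedding $V\subset H^0\E$ such that
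$V$ generates $\E$\textup{,} and a subset $\Gamma_0\subset\Gamma$ omitting at most
$13\delta^3$ points\textup{,} with the following properties\textup{:}
\begin{itemize}
\item[\textup{(i)}] $\rk\E\le\delta+1$ and $\deg\E\le c+5\delta^3$.
\item[\textup{(ii)}] Every relation $\sum x_jv_j=0$ in $\CC^\Gamma$\textup{,} with $x_j\in X$ and
$v_j\in V$\textup{,} also holds in $H^0\E(1)$.
\item[\textup{(iii)}] For $p\in\Gamma_0$\textup{,} the point $\xi(p)$ is a smooth point of $C$\textup{,}
and the evaluation of $V$ at $p$ factors through the fibre of $\E$ at $\xi(p)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U=\Ker(X\otimes N\lto XN)$, and define
\begin{equation*}
\F=\Coker\big(U\otimes\O_C(-1)\lto N\otimes\O_C\big).
\end{equation*}
If $\xi(p)\in C$, then the evaluation of $N$ at $p$ factors through the fibre of
$\F$ at $\xi(p)$. We must show that it rarely involves the torsion of $\F$. This
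will follow from an upper bound for the degree of $\F$.

Write $x_0$ for the element $1\in X$, regarded as a linear form. The space $U$
contains the relations
\begin{equation}\label{rel}
x\otimes v-x_0\otimes xv\qquad(x\in X,\ v\in N_{-1}).
\end{equation}
They show that the fibre of $\F$ at any $b\in C$ has dimension at most $\delta+1$.
If $x_0(b)=0$, then $N_{-1}$ maps to zero in the fibre. If $x_0(b)\ne0$, choose
$x\in X$ vanishing at $b$ and at no other point of $\xi(\Gamma)$. Then $xN_{-1}$
maps to zero in the fibre, and its dimension is at least $\dim N_{-1}-1$.

Let $R$ be the homogeneous coordinate ring of $C$, and let $M$ be the graded
$R$-module with generators $N$ in degree $0$ and relations $U$. By (\ref{rel}),
$(M/x_0M)_i$ is a quotient of $(R/x_0R)_i\otimes N/N_{-1}$ for $i\ge1$. Summing over
$i\le d$, we find
\begin{equation*}
\dim M_d\le\dim N+\delta\big(h_C(d)-1\big)\le\dim N+\delta d^2.
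\end{equation*}
The kernel of $N\otimes\O_C(d)\lto\F(d)$ is a quotient of $U\otimes\O_C(d-1)$, so it
has no $H^1$. As $R_d=H^0\O_C(d)$, the map $M_d\lto H^0\F(d)$ is surjective.

The map $\F\lto\nu_*\nu^*\F$ has a kernel of finite length. Its cokernel is
$\F\otimes(\nu_*\O_B/\O_C)$, of length at most $(\delta+1)p_a(C)$. Therefore
\begin{equation*}
\chi\big(\nu^*\F(d)\big)\le\dim N+\delta d^2+(\delta+1)d^2\le c+5\delta^3.
\end{equation*}
Let $t$ be the length of the torsion of $\nu^*\F$, and let $\E_1$ be the quotient
by the torsion. It is globally generated, of rank at most $\delta+1$. By
Riemann--Roch, $\chi(\nu^*\F(d))=t+\deg\E_1+(d^2+1-g(B))\rk\E_1$, whence
\begin{equation}\label{degree}
t+\deg\E_1\le c+5\delta^3.
\end{equation}

Let $\Gamma_0$ consist of the points $p$ such that $\xi(p)$ is a smooth point of $C$
at which $\F$ has no torsion. By (\ref{prop22}) and (\ref{glp}),
\begin{equation*}
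n-|\Gamma_0|\le6\delta^2+t.
\end{equation*}
Evaluation at the points of $\Gamma_0$ factors through $H^0\E_1$. So the image of
$V$ in $H^0\E_1$ has dimension at least $\min(|\Gamma_0|,c)$. A globally generated
bundle is an extension of its determinant by a trivial bundle, and hence
\begin{equation}\label{lower}
\min(|\Gamma_0|,c)\le h^0\E_1\le\deg\E_1+\delta+1.
\end{equation}
If $|\Gamma_0|\le c$, the last three inequalities give $n\le c+13\delta^3$, which is
false. So $|\Gamma_0|>c$, and $V$ embeds into $H^0\E_1$. Now (\ref{degree}) and
(\ref{lower}) give $t\le7\delta^3$, and $\Gamma_0$ omits at most $13\delta^3$ points.

Finally, let $\E\subset\E_1$ be the subsheaf generated by $V$. The quotient
$\E_1/\E$ is globally generated, so $\deg\E\le\deg\E_1$. This proves (i), while
(ii) and (iii) hold by construction.
\end{proof}

\section{Conclusion of the proof}

The remaining ingredient is Castelnuovo's hyperplane section argument, applied
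to a vector bundle.

\begin{proposition}\label{prop31}
Let $\E$ be a vector bundle of rank $\rho$ and degree $e$ on a smooth connected
projective curve $B$\textup{,} generated by a space $V\subset H^0\E$ of dimension $c$. Let
$X\ne0$ be a space of sections of a line bundle of degree $d$\textup{,} with $\dim X=w$.
Assume that $d<e<2(c-\rho)$\textup{,} and put $\Delta=e-(c-\rho)$. Then $\Delta\ge0$\textup{,} the
space $V$ maps $\P(\E)$ birationally onto its image\textup{,} and
\begin{equation*}
\dim XV\ge c+\rho(w-1)+\min(\Delta,w-1).
\end{equation*}
\end{proposition}

\begin{proof}
Since $e>0$, the image of $\P(\E)$ has dimension $\rho$. It is nondegenerate, so its
degree is at least $c-\rho$. This gives the first two assertions.

A general subspace $V'\subset V$ of dimension $\rho-1$ yields an exact sequence
\begin{equation*}
0\lto V'\otimes\O_B\lto\E\lto L\lto0
\end{equation*}
with $L$ a line bundle of degree $e$. It is generated by
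$\overline V=V/V'\subset H^0L$, and
\begin{equation*}
\dim XV\ge(\rho-1)w+\dim X\overline V.
\end{equation*}

The map defined by $\overline V$ is birational, again because $e<2(c-\rho)$. Let $D$
be the divisor of a general section $s\in\overline V$. The monodromy group of $D$ is
the full symmetric group \cite[III.1]{ACGH}. The restrictions $\overline V|_D$ and
$X|_D$ have dimensions $c-\rho$ and $w$. So any $c-\rho$ points of $D$ impose
independent conditions on $\overline V$, and any $w$ points do so on $X$. Taking
products, we see that any $\min(e,c-\rho+w-1)$ points of $D$ impose independent
conditions on $X\overline V$. Since $Xs$ vanishes on $D$,
\begin{equation}\label{section}
\dim X\overline V\ge w+\dim\,(X\overline V)|_D\ge w+\min(e,c-\rho+w-1).
\end{equation}
The proposition follows.
\end{proof}

For the bundle of (\ref{prop23}) the numerical hypothesis is satisfied, since
$d\le\delta$ and $c-\rho\le e\le c+5\delta^3$.

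\begin{proof}[Proof of \textup{(\ref{main})}]
By uniform position, any $n-w$ points of $\Gamma$ impose independent conditions on
quadrics. So a nonzero element of $W$ has at most $w-1$ zeros, and the
evaluations at any $w$ points are independent on $W$. Choose $w_0\in W$ without
zeros, and put $X=w_0^{-1}W$. This space contains $1$, and it separates points
because $w\ge2$. Since $WV\subset V^\perp$,
\begin{equation*}
\dim XV\le n-c=c+\delta.
\end{equation*}
Thus section 2 applies, with $\xi(\Gamma)=\Gamma^*$, and (i) is (\ref{prop22}).

Take $\E$ and $\Gamma_0$ from (\ref{prop23}), and let $Y$ be the image of $\P(\E)$ in
$\P^r$. It contains $\Gamma_0$ by (\ref{prop23})(iii). A nonzero element of $X$ has too
few zeros to vanish on $C$, so $X$ embeds into $H^0\O_B(1)$. By (\ref{prop23})(ii),
the product $XV$ formed in $H^0\E(1)$ also has dimension at most $c+\delta$. Now
(\ref{prop31}) shows that $Y$ is a scroll with
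\begin{equation*}
\rho(w-1)+\min(\Delta,w-1)\le\delta=\alpha+w-1.
\end{equation*}
This is (\ref{ineq}). Moreover $\Delta\le5\delta^3+\rho\le7\delta^3$, which proves (ii).

The space $N$, the curve $C\subset\P(W)$ and the sheaf $\F$ depend only on $V$ and
$W$, and not on $w_0$. An automorphism of $\CC$ which preserves $\Gamma$ acts
semilinearly on $\CC^\Gamma$ and preserves $V$ and $W$. It therefore preserves the
nonempty set $\Gamma_0$. For a Galois orbit we conclude that $\Gamma_0=\Gamma$, which
proves (iii).
\end{proof}

For the extremal case we use the following theorem of Mirandola and Z\'emor
\cite{MZ}. Let $D$ be a finite set, and let $A_1,A_2\subset\CC^D$ have dimensions
$a_1,a_2\ge2$. Suppose that any $a_j$ points impose independent conditions on
$A_j$, and that $\dim A_1A_2=a_1+a_2-1\le|D|-2$. Then there is a single embedding
$D\subset\P^1$ such that each $A_j$ is, up to multiplication by a unit of $\CC^D$,
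the restriction of $H^0\O_{\P^1}(a_j-1)$.

\begin{proof}[Proof of \textup{(\ref{extremal})}]
Here $w=\alpha+1$ and $\delta=2\alpha$. By (\ref{main}), $\Gamma$ lies on a scroll $Y$ with
\begin{equation*}
(\rho-1)\alpha+\min(\Delta,\alpha)\le\alpha.
\end{equation*}
If $\rho>1$, then $\rho=2$ and $\Delta=0$, and we are in case (iii). So let $Y$ be a
curve, of degree $e=r+\Delta$. If $\Delta\le\alpha$, we are in case (i).

Suppose $\Delta=\alpha+1$. A general hyperplane section of $Y$ consists of $e\le2r-1$
points in linearly general position, which impose independent conditions on
quadrics. So $h_Y(2)\ge r+1+e>h_\Gamma(2)$, and some quadric contains $\Gamma$ but not
$Y$. Since $n=2e$, we are in case (ii).

Suppose finally that $\Delta\ge\alpha+2$. In (\ref{section}) we have $\overline V=V$, and
the right hand side equals $c+\delta$. So equality holds, and
\begin{equation*}
\dim\,(XV)|_D=r+w-1\le e-2.
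\end{equation*}
We apply the theorem just quoted to $V|_D$ and $X|_D$. It shows that the $e$ points
$\nu(D)\subset C$ lie on a rational normal curve in $\P^{w-1}$. As $e>2d$, every
quadric through this curve contains $C$, so the two curves coincide. Thus
$B=\P^1$, and $D\subset B$ is the embedding provided by the theorem.

Let $P$ be the space of sections of the line bundle of degree one on $B$. Then
$(PV)|_D$ has dimension $r+1$. The sections in $PV$ which vanish on $D$ lie in
$Ps$, so $\dim PV\le r+3$. Hence the kernel of $P\otimes V\lto PV$ has dimension at
least $r-1$. By the base point free pencil trick, there are $r-1$ independent
sections $y_j$ of the line bundle of degree $e-1$ with $Py_j\subset V$. Their products
with a basis of $P$ form a $1$-generic $2\times(r-1)$ matrix of linear forms, which
has rank one on $Y$. Its minors define a surface of degree $r-1$ containing $Y$,
and we are in case (iii).
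\end{proof}

\section{On sharpness, and a remark}

\subsection{Vertices of a family of quadrics}

\begin{example}\label{ex41}
Fix $\rho,w\ge2$, let $a$ be large, and put $\ell=2a+w+1$. Let $V$ be the space of
vectors in $\CC[z]^\rho$ of degree at most $a$, so that $c=\rho(a+1)$. It embeds
$\P^1\times\P^{\rho-1}$ in $\P^r$ as a rational normal scroll.

Let $q(z)$ be a very general symmetric $\rho\times\rho$ matrix of polynomials of degree
$\ell$. Its determinant has
\begin{equation*}
n=\rho\ell=2c+\rho(w-1)
\end{equation*}
simple roots $z_i$. Let $u_i$ span the kernel of $q(z_i)$, and let $\Gamma$ be the set
of points $(z_i,u_i)$ of the scroll. We claim that $\Gamma$ is a Galois orbit in
uniform position with $h^1\I_\Gamma(2)=w$. It follows that $\alpha=(\rho-1)(w-1)$.
\end{example}

\begin{proof}
The inverse $q^{-1}$ has simple poles at the $z_i$, with residues proportional to
$u_iu_i^t$, and it vanishes to order $\ell$ at infinity. If $v\in V$ vanishes on
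$\Gamma$, then $q^{-1}v$ has no poles and vanishes at infinity, so $v=0$. Hence $\Gamma$
spans $\P^r$.

For $z\ne z'$, the conditions $q(z)u=q(z')u'=0$ are $2\rho$ independent linear
conditions on $q$. The corresponding incidence variety is thus irreducible, and
the monodromy group of $\Gamma$ is doubly transitive. It contains a transposition, as
one sees from diagonal matrices. So it is the full symmetric group. Therefore
$\Gamma$ is a Galois orbit in uniform position.

The products of two elements of $V$ span the symmetric matrices of degree at most
$2a$. So $(\lambda_i)$ is a relation among the conditions imposed on quadrics if and
only if
\begin{equation*}
M(z)=\sum_i\frac{\lambda_iu_iu_i^t}{z-z_i}
\end{equation*}
vanishes to order at least $2a+2$ at infinity. The matrices $M=fq^{-1}$, with $f$ a
polynomial of degree less than $w$, give $w$ independent relations.

Conversely, for any relation, $A=qM$ is a polynomial matrix of degree less than $w$,
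and $Aq=qMq$ is symmetric. Suppose $A$ is not a scalar matrix. Then $AS$ is not
symmetric for some constant symmetric $S$. Considering the polynomial multiples
of $S$, we see that the symmetry of $Aq$ imposes at least $\ell+1$ linear conditions on
$q$. But $A$ depends on only $\rho^2w$ parameters. So for large $a$ and general $q$ the
matrix $A$ is scalar, and there are no further relations.
\end{proof}

\begin{proof}[Proof of \textup{(\ref{sharp})}]
Take $\Gamma$ as in (\ref{ex41}). Below, $O(1)$ denotes quantities bounded in terms of
$\rho$, $w$ and $G$. Suppose that a subset $\Gamma_1$, omitting at most $G$ points, lies on
a scroll given by a bundle $\E'$ on a curve $B'$, with $\rk\E'<\rho$, $\deg\E'\le r+G$
and $g(B')\le G$.

We first replace this scroll by one which is compatible with the function $z$.
Lift the points of $\Gamma_1$ to $\P(\E')$. By linear general position, each fibre
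contains fewer than $\rho$ of them. Choose an effective divisor $D'$ on $B'$ of degree
$m=(\rho+1)(G+1)$ which avoids their images, and let $X'=H^0\O_{B'}(D')$. A nonzero
element of $X'$ has $O(1)$ zeros on $\Gamma_1$, so we may regard $X'$ as a subspace of
$\CC^{\Gamma_1}$. Since $\E'$ is globally generated and $D'$ is nonspecial,
\begin{equation*}
\dim X'V\le h^0\E'(D')\le c+G+(\rho-1)(m+1).
\end{equation*}
As $\dim(V+zV)\le c+\rho$, section 2 applies to $\Gamma_1$ and $X=X'+\CC z$, with some
$\delta=O(1)$. We obtain a curve $B$ of genus $O(1)$ and a bundle $\E$ on it, of rank
$\sigma\ge1$ say. The space $X'$ embeds into $H^0\O_B(1)$. So (\ref{prop23})(ii) and
(\ref{prop31}) give
\begin{equation*}
\sigma(m-G)\le G+(\rho-1)(m+1).
\end{equation*}
By the choice of $m$, this implies $\sigma<\rho$.

The function $z$ defines a map $B\lto\P^1$ of some degree $k$ with $1\le k=O(1)$. The
linear relations between $1$, $z$ and $V$ present the bundle $\O_{\P^1}(a)^\rho$. By
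(\ref{prop23})(ii), it follows that $\E=\G\otimes z^*\O(a)$ for a quotient $\G$ of
$\O_B^\rho$. By (\ref{prop23})(i),
\begin{equation}\label{degG}
0\le\deg\G\le(\rho-\sigma k)a+O(1).
\end{equation}

The matrix $q$ maps the subbundle $\G^\vee\subset\O_B^\rho$ injectively into
$z^*\O(\ell)^\rho$. Write the saturation of the image as $\HH\otimes z^*\O(\ell)$, with
$\HH\subset\O_B^\rho$ a subbundle of rank $\sigma$. By (\ref{prop23})(iii), for all but $O(1)$
indices $i$ the vector $u_i$ lies in the fibre of $\G^\vee$ at a point over $z_i$. The
map drops rank at these points, so
\begin{equation*}
\deg\HH+\sigma k\ell\ge-\deg\G+\rho\ell-O(1).
\end{equation*}
Since $\ell=2a+O(1)$, this and (\ref{degG}) give $\deg\G-\deg\HH\le O(1)$. Both $\deg\G$
and $-\deg\HH$ are nonnegative, hence both are $O(1)$.

The quadruple $(B,z,\G,\HH)$ therefore belongs to one of finitely many families,
which do not depend on $a$. For each quadruple, $q$ must carry $\G^\vee$ into
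$\HH\otimes z^*\O(\ell)$. As $0<\sigma<\rho$, some constant symmetric matrix does not carry
$\G^\vee$ into $\HH$, and neither do its nonzero polynomial multiples. So we have at
least $\ell+1$ linear conditions on $q$. For large $a$, a general $q$ satisfies them for
no quadruple. This contradiction proves the theorem.
\end{proof}

\subsection{The square of the ideal sheaf}

Rathmann proves that $H^1\I_C^2(3)=0$ for a linearly normal smooth curve of degree
$d\ge2g+3$. He conjectures \cite[4.3]{Rath} that for a nonspecial embedding the bound
can be lowered by the Clifford index of $C$. A count of dimensions shows that this
fails already in genus $3$.

\begin{example}
Let $C$ be a nonhyperelliptic curve of genus $3$, embedded in $\P^5$ by a complete
linear system of degree $8$. Its Clifford index is $1$, so the conjecture applies. The
normal bundle has rank $4$ and degree $6\cdot8+4=52$. Hence
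\begin{equation*}
h^0\big((\O_{\P^5}/\I_C^2)(3)\big)\ge\chi\big(\O_C(3)\big)+\chi\big(N_{C/\P^5}^\vee(3)\big)=22+36=58.
\end{equation*}
There are only $56$ independent cubics on $\P^5$, and so $h^1\I_C^2(3)\ge2$.
\end{example}

\end{document}
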